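# Obstruction and Cure for the Numerical Cherenkov Instability in Structure-Preserving Particle-In-Cell Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we use the commuting projections of variational particle-in-cell methods to determine whether the numerical Cherenkov instability can be removed for all drift velocities at once. For undamped variational schemes with compactly supported shapes we show that it cannot: whatever the field solver, there are cold beams of every speed whose growth rate diverges like $h^{-1/3}$ with the grid step $h$. We then prove that a local, charge-conserving damping removes the divergence. Every homogeneous plasma has growth rates bounded by a fixed multiple of its relativistic plasma frequency, independently of $h$, of the drift directions and of the Lorentz factors. For a single beam a local filter makes this multiple arbitrarily small. We extend the analysis to a nonlinear stability estimate for nonuniform plasmas, and apply it to prove convergence for cold relativistic multi-stream flows in three dimensions.

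## 1 Introduction

It has been known since the work of Godfrey [9] that a plasma streaming through the grid of an electromagnetic Particle-in-Cell (PIC) code is numerically unstable. This numerical Cherenkov instability comes from resonances between discrete light waves and the beam modes or their grid aliases [13], and it is a major obstacle in simulations of relativistic flows. Dispersion relations have been studied numerically and asymptotically for the usual schemes, where they exhibit a cube-root law for the resonant growth rate [10, 19].

Many remedies have been proposed. Damping and filtering the fields reduce the instability in practice [6, 11, 17], but to our knowledge no bound on the remaining growth has been proved. Galilean coordinates remove it for a plasma moving at one prescribed velocity [14], and solvers without dispersion along an axis are designed for one prescribed direction [15]. Gridless Fourier methods [4] have no aliases, but they couple each particle to every mode. This leaves open the question of whether a local scheme on a fixed grid can be free of the instability for all drifts simultaneously, as counter-streaming and sheared flows require. By this we mean that the growth rates stay bounded as $h\to0$, which is the von Neumann condition.

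In this article we answer this question with the particle-field coupling of Campos Pinto, Kormann and Sonnendrücker [3]. There, sources are deposited by projections that commute with the differential operators, and forces are gathered by their adjoints, which yields the Gauss laws and a Poisson structure. We use the same commutation to represent any displacement of the particles exactly as a polarization and a magnetization of the grid. Combined with a damping that dominates the numerical dispersion, this gives growth rates bounded uniformly in $h$ and in the Lorentz factors. We also show that no undamped variational scheme with compactly supported shapes satisfies the von Neumann condition.

Field damping and the polarization identity are classical, and the balance between dissipation and dispersion is familiar from maximum-norm stability theory [16]. Our nonlinear analysis borrows the non-resonance between light and subluminal particles from [7, 2], and the continuation argument of vortex methods from [1]. Earlier convergence results for Vlasov–Maxwell particle approximations include [8] in reduced dimension and [12] without a grid, both for regular distribution functions. We do not claim that the damped scheme has zero numerical growth. Time is continuous except in Theorem 3, and the nonlinear estimates depend on the largest Lorentz factor.

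The article is organized as follows. Section 2 presents the scheme and its normal modes. Section 3 proves the instability of undamped schemes. In Section 4 we establish the uniform bounds, first in continuous time and then for the explicit Yee–Boris scheme. Section 5 treats nonuniform plasmas with finitely many particles, and Section 6 applies the result to cold flows.

## 2 Damped particle-field discretization

### 2.1 Commuting projections on the Yee grid

We work on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ with unit speed of light, and use a cubic grid with $2\pi/h\in\mathbb N$. Grid arrays carry the product $(a,b)_h=h^3\sum a\cdot b$. The particle shape is $S_h=h^{-3}S(\cdot/h)$, where
$$\hat S(\theta)=\hat\varphi(\theta)\prod_{\alpha=1}^3\operatorname{sinc}^r(\theta_\alpha/2),\qquad r\ge1 .$$
Here $\varphi$ is an even, real, compactly supported measure of total mass one. The choice $\varphi=\delta$ gives the usual B-splines.

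As in [3], we let $\Pi^0g,\dots,\Pi^3g$ be the nodal values, tangential edge averages, normal face averages and cell averages of $S_h*g$. With the staggered difference operators, Stokes' formula gives
$$\Pi^1\operatorname{grad}=\operatorname{grad}_h\Pi^0,\qquad \Pi^2\operatorname{curl}=\operatorname{curl}_h\Pi^1,\qquad \Pi^3\operatorname{div}=\operatorname{div}_h\Pi^2. \tag{1}$$
Applied to a plane wave with wave vector $\theta/h$, the operators $\Pi^1$ and $\Pi^2$ sample it at the edge or face centers and multiply it by diagonal matrices with entries
$$\hat\Pi^1_{\alpha\alpha}(\theta)=\hat S(\theta)\operatorname{sinc}(\theta_\alpha/2),\qquad \hat\Pi^2_{\alpha\alpha}(\theta)=\hat S(\theta)\prod_{\alpha'\ne\alpha}\operatorname{sinc}(\theta_{\alpha'}/2).$$
The accuracy of the scheme is set by two operators $H_1$ and $H_2$, acting on edge and face arrays respectively.

**Assumption 1.** *The order $p$ is odd and $p\le r$. The operators $H_1,H_2$ act componentwise by symmetric finite stencils. Their symbols are strictly positive, independent of $h$, and satisfy*
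$$H_1(\theta)=\hat\Pi^1(\theta)^2+O(|\theta|^p),\qquad H_2(\theta)\hat\Pi^2(\theta)^2=I+O(|\theta|^p).$$

For $p=1$ one may take $H_1=H_2=I$. Suitable stencils exist for every $p$. Indeed, to match a smooth even function $f$ with $f(0)=1$, we take $(1+t^2)/2$, where $t$ is an even polynomial in the $\sin\theta_\alpha$ that matches $\sqrt{2f-1}$ to order $p$.

### 2.2 The damped equations

A discrete field $F=(d,b)$ consists of a face array and an edge array, with energy norm $\|F\|^2=(d,H_2d)_h+(b,H_1b)_h$. Stars denote adjoints for this norm and that of $L^2$, while $\top$ denotes the plain transpose. We set
$$\mathcal AF=(\operatorname{curl}_hH_1b,\,-\operatorname{curl}_h^\top H_2d),\qquad \mathcal IF=\big((\Pi^2)^\top H_2d,\,(\Pi^1)^\top b\big).$$
The Maxwell operator $\mathcal A$ is skew-adjoint, and $\mathcal IF$ is the field $(E,B)$ seen by the particles. Since $\mathcal I^*(E,B)=(\Pi^2E,H_1^{-1}\Pi^1B)$, the second relation in (1) reads
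$$\mathcal I^*(\operatorname{curl}M,0)=\mathcal A\,\mathcal I^*(0,M). \tag{2}$$

We write $\mathcal L_u(E,B)=E+u\times B$ for the Lorentz force. Particles with charges $q_i$, masses $\mu_i$ and momenta $\mu_iY_i$ then evolve according to
$$\dot X_i=V_i=\frac{Y_i}{\sqrt{1+|Y_i|^2}},\qquad \dot Y_i=\frac{q_i}{\mu_i}\mathcal L_{V_i}(\mathcal IF)(X_i),\qquad \dot F=(\mathcal A-\Gamma)F-\mathcal I^*(J,0), \tag{3}$$
with current $J=\sum_iq_iV_i\delta_{X_i}$ and damping
$$\Gamma=\nu h^p(-\mathcal A^2)^{(p+1)/2}.$$
Unless stated otherwise, $\nu>0$ is fixed. All operators in (3) are local, and none depends on a drift velocity.

The range of $\Gamma$ lies in that of $\mathcal A$. By (1), the quantities $\operatorname{div}_hd-\Pi^3\sum_iq_i\delta_{X_i}$ and $\operatorname{grad}_h^\top b$ are therefore constant, so both Gauss laws are preserved. By adjointness the energy satisfies
$$\frac{\rm d}{{\rm d}t}\Big(\sum_i\mu_i\sqrt{1+|Y_i|^2}+\frac12\|F\|^2\Big)=-\langle\Gamma F,F\rangle\le0 .$$

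### 2.3 Particle displacements as a polarization

**Lemma 1.** *Given Lipschitz paths $X_i$ and $\xi_i$, let $J^s$ be the current of the paths $X_i^s=X_i+s\xi_i$, and set*
$$P^s=\sum_iq_i\xi_i\delta_{X_i^s},\qquad M^s=\sum_iq_i(\xi_i\times\dot X_i^s)\delta_{X_i^s}.$$
*Then $\partial_sJ^s=\partial_tP^s+\operatorname{curl}M^s$. Moreover, if $F$ solves the field equation in (3) with a current $\partial_tP+\operatorname{curl}M$, then $G=F+\mathcal I^*(P,0)$ solves*
$$\dot G=(\mathcal A-\Gamma)G-\mathcal A\,\mathcal I^*(P,M)+\Gamma\,\mathcal I^*(P,0). \tag{4}$$

*Proof.* For a unit charge with velocity $V=\dot X^s$ we have
$$\partial_sJ^s=\dot\xi\,\delta-V(\xi\cdot\nabla\delta),\qquad \partial_tP^s=\dot\xi\,\delta-\xi(V\cdot\nabla\delta).$$
The difference is $\nabla\delta\times(\xi\times V)=\operatorname{curl}M^s$. Equation (4) then follows from (2). For point particles we only use it with $r\ge2$. The kernels of $\Pi^1$ and $\Pi^2$ are then continuous, and the computation is justified by mollifying $S$. ∎

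### 2.4 Fourier form of the operators

Grid fields are expanded in modes $e^{\mathrm ik\cdot x}$ with $k\in\mathbb Z^3$ and $\theta=hk\in(-\pi,\pi]^3$. We write
$$\theta_m=\theta+2\pi m,\qquad k_m=\theta_m/h\quad(m\in\mathbb Z^3),\qquad \varepsilon=|\theta|^p .$$
For a mode with amplitude $F\in\mathbb C^6$ we have $\mathcal IF=\sum_m(\mathcal I_mF)e^{\mathrm ik_m\cdot x}$, and the terms $m\neq0$ are the aliases.

The exact Maxwell symbol is $\mathcal A_0(E,B)=(\mathrm ik\times B,-\mathrm ik\times E)$. For $k\ne0$ we denote by $\mathbb P_\pm$ and $\mathbb P_0$ its spectral projectors for the eigenvalues $\pm\mathrm i|k|$ and $0$. We also fix an orthonormal basis $(e_j)$ with $\mathcal Ae_j=\mathrm i\omega_je_j$ and $\Gamma e_j=\Gamma_je_j$.

In Sections 2 and 4, the constants $C,c>0$ depend only on $S,H_1,H_2,p,\nu$.

**Lemma 2.** *Let $c_m=\prod_\alpha(1+|m_\alpha|)^{-r}$. Then*
$$\|\mathcal I_0^*\mathcal I_0-I\|=\|\mathcal I_0\mathcal I_0^*-I\|\le C\varepsilon,\qquad \|\mathcal I_m\|\le C\varepsilon c_m\quad(m\ne0), \tag{5}$$
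$$\|\mathcal I_0\mathcal A-\mathcal A_0\mathcal I_0\|\le C\varepsilon|k|. \tag{6}$$
*For $k\neq0$ and $\varsigma=\operatorname{sign}\omega_j\in\{+,-,0\}$, we also have*
$$\big|\omega_j-\varsigma|k|\big|\le C\varepsilon|k|,\qquad |(I-\mathbb P_\varsigma)\mathcal I_0e_j|\le C\varepsilon, \tag{7}$$
*and $c\varepsilon|k|\le\Gamma_j\le C\varepsilon|k|$ whenever $\omega_j\ne0$.*

*Proof.* The first bound in (5) is Assumption 1. The second follows from $r\ge p$ and from $|\operatorname{sinc}(\theta_\alpha/2+\pi m_\alpha)|\le|\theta_\alpha|/(\pi|m_\alpha|)$ for $m_\alpha\ne0$.

Next write $\mathcal I_0=\operatorname{diag}(I_E,I_B)$, $\mathcal C=\operatorname{curl}_hH_1$ and $\mathcal C_0=\mathrm ik\times$. Relation (2) says that $I_E^*\mathcal C_0=\mathcal CI_B^*$. Its adjoint shows that one off-diagonal block in (6) vanishes. The other block is
$$I_E\mathcal C-\mathcal C_0I_B=I_E\mathcal C(I-I_B^*I_B)+(I_EI_E^*-I)\mathcal C_0I_B=O(\varepsilon|k|).$$

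The nonzero singular values of $\operatorname{curl}_h$ lie between $2|k|/\pi$ and $|k|$. Hence the nonzero $|\omega_j|$ are comparable to $|k|$, which gives the bounds on $\Gamma_j$.

By (6) we have $(\mathcal A_0-\mathrm i\omega_j)\mathcal I_0e_j=O(\varepsilon|k|)$. The eigenvalues of $\mathcal A_0$ other than $\mathrm i\varsigma|k|$ are at distance at least $c|k|$ from $\mathrm i\omega_j$, which proves the second bound in (7). For small $\varepsilon$ we then have $|\mathbb P_\varsigma\mathcal I_0e_j|\ge1/2$, and the first bound follows. For $\varepsilon\ge c$ it is trivial. ∎

### 2.5 Normal modes of a homogeneous plasma

As usual in the analysis of grid instabilities [13, 9], we linearize around a spatially uniform continuum of particles with $F=0$. Its charge and current are cancelled by a uniform background.

We describe the plasma by a finite measure $\varpi$ on the velocity ball $\{|u|<1\}$. This is the number density weighted by $q^2/(\mu\gamma)$ and summed over the species, where $\gamma=(1-|u|^2)^{-1/2}$. Its total mass $\Omega^2$ is the square of the relativistic plasma frequency, and a cold beam corresponds to $\varpi=\Omega^2\delta_u$.

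Particles with velocity $u$ have a displacement $\xi$ that satisfies
$$(\partial_t+u\cdot\nabla)^2\xi=\frac q{\mu\gamma}Q\,\mathcal L_u\mathcal IF,\qquad Q=I-uu^\top .$$
Let $D_m=\lambda+\mathrm ik_m\cdot u$, and note that $\mathcal L_u^\top\xi=(\xi,\xi\times u)$. By Lemma 1, a mode proportional to $e^{\lambda t}$ carries the current
$$J_m=\lambda P_m+\mathrm ik_m\times M_m,\qquad (P_m,M_m)=\int D_m^{-2}\,\mathcal L_u^\top Q\,\mathcal L_u\mathcal I_mF\,{\rm d}\varpi(u). \tag{8}$$

**Definition 1.** *A number $\lambda$ with $\sigma=\operatorname{Re}\lambda>0$ is an unstable eigenvalue at $k$ if the field equation with the current (8) has a nonzero solution. We call $\sigma$ its growth rate.*

## 3 Instability of generic undamped schemes

### 3.1 Variational schemes with local shapes

We first consider a wider class of schemes, without damping. Let $\Lambda_1,\dots,\Lambda_{n_0}\in H(\operatorname{curl};\mathbb R^3)$ be real and compactly supported. The particles move in the fields $E=-\partial_tA$ and $B=\operatorname{curl}A$, where
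$$A=\sum_{l,\mathbf j}a_{l,\mathbf j}\Lambda_l(x/h-\mathbf j),\qquad \big(\mathbb M\ddot a+h^{-2}\mathbb Ka\big)_{l,\mathbf j}=h^{-3}\int\Lambda_l(x/h-\mathbf j)\cdot J . \tag{9}$$
The operators $\mathbb M$ and $\mathbb K$ are invariant under grid translations, with Hermitian symbols $\mathbb M(\theta)>0$ and $\mathbb K(\theta)\ge0$ independent of $h$. They need not be local. Thus (9) covers edge elements and splines of any degree on periodic meshes, as well as pseudo-spectral solvers with local deposition.

Let $\hat\Lambda$ be the $3\times n_0$ matrix of Fourier transforms of the $\Lambda_l$. By Poisson summation, the coefficients $ae^{\mathrm i\theta\cdot\mathbf j}$ produce the potential $\sum_mA_me^{\mathrm ik_m\cdot x}$ with $A_m=\hat\Lambda(\theta_m)a$. Definition 1 then applies with $(-\lambda A_m,\mathrm ik_m\times A_m)$ in place of $\mathcal I_mF$. We only require that the particles see some waves.

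**Assumption 2.** *The symbols are $C^1$ on a nonempty open set $\Theta\subset(-\pi,\pi)^3$. For each $\theta\in\Theta$ there are $\omega>0$ and $a$ such that $\mathbb K(\theta)a=\omega^2\mathbb M(\theta)a$ and the $A_m$ are not all zero.*

**Theorem 1.** *Under Assumption 2, there is an open subset $\mathcal U$ of the unit ball that contains velocities of every speed in $(0,1)$ and has the following property. For $u\in\mathcal U$, $\Omega>0$ and all small enough $h$, the cold beam $\Omega^2\delta_u$ has an unstable eigenvalue with*
$$\sigma\ge c(u)\,(\Omega^2/h)^{1/3},\qquad c(u)>0 .$$
*If $n_0=3$ and $\det\hat\Lambda\not\equiv0$, then $\mathcal U$ can be taken dense.*

**Remark 1.** Scheme (3) with $\nu=0$ falls under the last case. It suffices to set $H_2d=-\dot a$, $b=\operatorname{curl}_h^\top a$ and $A=(\Pi^2)^\top a$, and to use (1). Hence no choice of order, shape or local filter restores the von Neumann condition.

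### 3.2 Proof of Theorem 1

We begin by finding resonant velocities. We shrink $\Theta$ so that the number of distinct eigenvalues is constant on it. The eigenvalues and spectral projectors are then $C^1$.

For each $\theta\in\Theta$, choose a mode as in Assumption 2. In the variable $x/h$, the restrictions of their potentials to the unit cube lie in a fixed finite-dimensional space, since the $\Lambda_l$ have compact support. Nonzero finite sums of exponentials with disjoint sets of frequencies are linearly independent on that cube. Therefore, for all but finitely many $\theta$, infinitely many $A_m$ are nonzero. We fix such a $\theta$.

Given a speed $s\in(0,1)$, choose $m$ with $A_m\ne0$ and $|\theta_m|>\omega/s$. The circle $\{|u|=s,\ \theta_m\cdot u=\omega\}$ lies in a plane that misses the origin, so any three of its points span $\mathbb R^3$. All but at most three of its points therefore satisfy
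$$\theta_m\cdot u=\omega(\theta),\qquad u\cdot A_m\ne0,\qquad u\ne\nabla\omega(\theta). \tag{10}$$

Let $\mathcal U$ be the set of velocities satisfying (10) for some $\theta$, some $m$ and some mode with $\omega>0$. The last condition allows us to solve the first one for $\theta$ when $u$ is perturbed, so $\mathcal U$ is open.

If $n_0=3$ and $\det\hat\Lambda\not\equiv0$, analyticity shows that for almost every $\theta$ all the $A_m$ are nonzero. Given $u_0$, let $m\to\infty$ with $\theta_m/|\theta_m|$ tending to a vector orthogonal to $u_0$. The planes $\theta_m\cdot u=\omega$ then approach $u_0$, and (10) holds on a dense subset of each. Hence $\mathcal U$ is dense.

We now fix $u\in\mathcal U$ and the corresponding $\theta$ and $\omega$. We choose grid modes with $hk=\theta+O(h)$, and set
$$W_m=\lambda I-u\times(\mathrm ik_m\times\cdot)=D_mI-\mathrm ik_mu^\top .$$
The force is $-W_mA_m$ and the current is $W_m^\top P_m$. The unstable eigenvalues are thus the zeros of $\det\mathbb D$, where
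$$\mathbb D(\lambda)=\lambda^2\mathbb M(hk)+h^{-2}\mathbb K(hk)+\Omega^2\sum_mD_m^{-2}\,\hat\Lambda(hk_m)^*W_m^\top QW_m\hat\Lambda(hk_m).$$

Put $\lambda=-\mathrm i\omega/h+h^{-1/3}z$, with $z$ in a compact subset of $\{\operatorname{Re}z>0\}$. Then $|h^{1/3}D_m|\ge\operatorname{Re}z$ for all $m$. Moreover $h^{1/3}D_m$ tends to $z$ if $\theta_m\cdot u=\omega$, and to infinity otherwise. In the first case $hW_m\to-\mathrm i\theta_mu^\top$.

The sequences $(\hat\Lambda(\theta_m))_m$ and $(\theta_m\times\hat\Lambda(\theta_m))_m$ depend continuously on $\theta$ in $\ell^2$. This follows from Parseval's identity, since $\Lambda_l$ and $\operatorname{curl}\Lambda_l$ are compactly supported $L^2$ functions. Consequently the sequences $hW_m\hat\Lambda(hk_m)$ and $h\hat\Lambda(hk_m)^*W_m^\top$ converge in $\ell^2$. By dominated convergence we obtain, uniformly in $z$,
$$h^{4/3}\mathbb D=h^{-2/3}\big(\mathbb K(\theta)-\omega^2\mathbb M(\theta)\big)-2\mathrm i\omega z\,\mathbb M(\theta)-\Omega^2z^{-2}R+o(1),$$
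where
$$R=\sum_{m:\ \theta_m\cdot u=\omega}(\theta_m^\top Q\theta_m)\,\hat\Lambda(\theta_m)^*uu^\top\hat\Lambda(\theta_m)\ \ge0 .$$

We express these forms in an $\mathbb M(\theta)$-orthonormal eigenbasis, and let $R_\omega$ be the block of $R$ on the eigenspace of $\omega^2$. By (10), it has an eigenvalue $\varrho>0$. After the rows outside this block are multiplied by $h^{2/3}$, the determinant converges locally uniformly to a nonzero multiple of $\det(2\mathrm i\omega z+\Omega^2z^{-2}R_\omega)$. This function is not identically zero, and it vanishes at
$$z=e^{\mathrm i\pi/6}\big(\Omega^2\varrho/2\omega\big)^{1/3}.$$
Hurwitz's theorem completes the proof. ∎

## 4 Uniform bounds for the damped scheme

### 4.1 Growth rates of homogeneous plasmas

**Theorem 2.** *Consider scheme (3) with $\nu>0$, under Assumption 1. There is a constant $C$, independent of $h$, $k$ and $\varpi$, such that:*

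*(i) for every plasma $\varpi$, every growth rate satisfies $\sigma\le C\Omega$;*

*(ii) for a cold beam with any velocity $|u|<1$, every growth rate at $k$ satisfies $\sigma\le C\Omega\,|hk|^{p/4}$.*

*Moreover, for each $\delta>0$ the shape can be composed with a finite stencil, independent of $h$ and preserving Assumption 1, so that $\sigma\le\delta\Omega$ for every cold beam and all $h$ and $k$.*

**Remark 2.** The order $\Omega$ in (i) is that of the physical instabilities. For two equal beams with velocities $\pm u$, the exact filamentation rate tends to $|u|\Omega$ at short wavelengths [5].

The uniformity in $\gamma$ rests on the fact that a light wave exerts little force on a particle that nearly keeps pace with it.

**Lemma 3.** *Let $k\ne0$, $|u|<1$ and $\Delta=|k|\pm k\cdot u$. Then $\|Q^{1/2}\mathcal L_u\mathbb P_\pm\|\le3\Delta/|k|$.*

*Proof.* With $\omega=\pm|k|$, a vector $(E,B)$ in the range of $\mathbb P_\pm$ satisfies $k\cdot E=0$ and $B=-k\times E/\omega$. Hence
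$$\omega\,\mathcal L_u(E,B)=(\omega+k\cdot u)E-(u\cdot E)k .$$
We have $|\omega+k\cdot u|=\Delta$ and $|Q^{1/2}k|^2=|k|^2-(k\cdot u)^2\le2|k|\Delta$. Finally, $|u\cdot E|^2\le\big(1-(k\cdot u)^2/|k|^2\big)|E|^2\le2\Delta|E|^2/|k|$. ∎

### 4.2 Proof of Theorem 2

We first rewrite the eigenvalue problem in the space $\mathcal Y=L^2(\varpi;\ell^2(\mathbb Z^3;\mathbb C^3))$. Define
$$(\mathcal BF)(u,m)=Q^{1/2}\mathcal L_u\mathcal I_mF,\qquad(\mathcal EF)(u,m)=Q^{1/2}\mathcal L_0\mathcal I_mF,$$
where $\mathcal L_0(E,B)=E$. Let $\mathcal B_0$ and $\mathcal E_0$ be the same operators with $\mathcal I_0$ replaced by the identity and the aliases by zero. All four have norm at most $C\Omega$. By (5),
$$\mathcal B=\mathcal B_0\mathcal I_0+O(\varepsilon\Omega),\qquad\mathcal E=\mathcal E_0\mathcal I_0+O(\varepsilon\Omega). \tag{11}$$
Let $D$ be the multiplication by $D_m$, so that $\|D^{-1}\|\le1/\sigma$, and put $\beta=\Omega/\sigma$.

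For an unstable mode we set $y=D^{-1}\mathcal BF$. By (8) we have $\mathcal I^*(P,M)=\mathcal B^*D^{-1}y$ and $\mathcal I^*(P,0)=\mathcal E^*D^{-1}y$. Equation (4) therefore gives
$$F=-\big[\mathcal E^*+(\lambda-\mathcal A+\Gamma)^{-1}(\mathcal A\mathcal B^*-\Gamma\mathcal E^*)\big]D^{-1}y .$$
Thus $y\ne0$ and $(I+\mathcal K)y=0$, where, with $Z_j=\lambda-\mathrm i\omega_j+\Gamma_j$,
$$\mathcal K=D^{-1}\mathcal B\mathcal E^*D^{-1}+\sum_{\omega_j\ne0}\frac{D^{-1}\mathcal Be_j}{Z_j}\big(\mathrm i\omega_j(\mathcal Be_j)^*-\Gamma_j(\mathcal Ee_j)^*\big)D^{-1}.$$
For the exact Maxwell equations the same construction gives, with $Z_\pm=\lambda\mp\mathrm i|k|$,
$$\mathcal K_0=D^{-1}\mathcal B_0\mathcal E_0^*D^{-1}+\sum_\pm\frac{\pm\mathrm i|k|}{Z_\pm}D^{-1}\mathcal B_0\mathbb P_\pm\mathcal B_0^*D^{-1}.$$
Both sums are absent when $k=0$. We claim that
$$\|\mathcal K_0\|\le C\beta^2,\qquad\|\mathcal K-\mathcal K_0\|\le C\varepsilon\beta^2 . \tag{12}$$

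For the first terms of $\mathcal K$ and $\mathcal K_0$, this follows from (5) and (11). For the sums, fix a sign and let $t=\min(1,|Z_\pm|/|k|)$. We have $\Delta=|D_0-Z_\pm|\le2|k|$, and both $|D_0|$ and $|Z_\pm|$ are at least $\sigma$. Hence $\Delta/|D_0|\le2|k|t/\sigma$, and Lemma 3 yields
$$\|D^{-1}\mathcal B_0\mathbb P_\pm\|=\|\mathbb P_\pm\mathcal B_0^*D^{-1}\|\le6\beta t . \tag{13}$$
Since $t^2|k|/|Z_\pm|\le1$, the bound on $\mathcal K_0$ follows.

Now let $\omega_j$ have the chosen sign. Lemma 2 gives $|Z_j|\ge\Gamma_j\ge c\varepsilon|k|$ and $|Z_j-Z_\pm|\le C\varepsilon|k|$, so that
$$t+\varepsilon\le C|Z_j|/|k| . \tag{14}$$
This is where the damping is used. With $\psi_j=\mathbb P_\pm\mathcal I_0e_j$, we also have $\|\mathcal Be_j-\mathcal B_0\psi_j\|\le C\varepsilon\Omega$ by (7) and (11). We pass from $\mathcal K$ to $\mathcal K_0$ by four changes.

1. Dropping the term with $\Gamma_j$ in the numerator costs $C\beta^2\varepsilon(t+\varepsilon)|k|/|Z_j|$.
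2. Replacing $\mathcal Be_j$ by $\mathcal B_0\psi_j$ in both factors has the same cost.
3. Replacing $\omega_j/Z_j$ by $\pm|k|/Z_\pm$ costs $C\beta^2t^2\,\varepsilon|k||Z_j|^{-1}(1+|k|/|Z_\pm|)$.
4. By (5) and (7), $\sum_{\pm\omega_j>0}\psi_j\psi_j^*=\mathbb P_\pm(I+O(\varepsilon))\mathbb P_\pm$. Replacing this sum by $\mathbb P_\pm$ costs $C\beta^2\varepsilon t^2|k|/|Z_\pm|$.

By (14) and the definition of $t$, each cost is at most $C\varepsilon\beta^2$. This proves (12). As $\varepsilon$ is bounded, we obtain $1\le\|\mathcal K\|\le C\beta^2$, which is (i).

Turning to (ii), we compute $\mathcal K_0$ for a cold beam. It acts only on the component $m=0$. Put $N=\lambda^2+|k|^2$ and $N'=\gamma^2D_0^2$. A polarization $P$ carries the charge $\rho=-\mathrm ik\cdot P$ and the current $J=D_0P+\rho u$. Its Lorenz potentials are $\phi=\rho/N$ and $A=J/N$, so the force is
$$-D_0A-\mathrm ik(\phi-u\cdot A)=-N^{-1}\big[D_0^2I-\mathrm iD_0(uk^\top+ku^\top)+\gamma^{-2}kk^\top\big]P .$$
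Using $Q^{-1}=I+\gamma^2uu^\top$, we deduce that
$$\mathcal K_0=\frac{\Omega^2}N\Big(I+\frac{ww^\top}{N'}\Big),\qquad w=Q^{1/2}(k-\mathrm i\gamma^2D_0u).$$
A direct computation gives $w^\top w=N-N'$ and $\operatorname{Im}w=-\gamma\sigma u$. It follows that $|w|^2\le|N|+3|N'|$, and that
$$(I+\mathcal K_0)^{-1}=\frac N{N+\Omega^2}I-\frac{\Omega^2\,ww^\top}{(N+\Omega^2)(N'+\Omega^2)}$$
on this component.

For $\operatorname{Re}z>0$ and real $a$ we have $|z^2+a^2|=|z+\mathrm ia||z-\mathrm ia|\ge|a|\operatorname{Re}z$. Hence $|N+\Omega^2|$ and $|N'+\Omega^2|$ are both at least $\sigma\Omega$, and
$$\|(I+\mathcal K_0)^{-1}\|\le(1+\beta)(1+4\beta).$$
Since $(I+\mathcal K_0)y=(\mathcal K_0-\mathcal K)y$, and $\beta\ge c$ by (i), estimate (12) gives $1\le C\varepsilon\beta^4$. This is (ii).

Finally, for an integer $n\geq1$ we multiply $\hat S$ by the trigonometric polynomial
$$\chi(\theta)=\Big(1-\Big(\tfrac13\sum_\alpha\sin^2(\theta_\alpha/2)\Big)^{(p+1)/2}\Big)^{n}.$$
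As $\chi=1+O(|\theta|^{p+1})$, Assumption 1 still holds with the same $H_1$ and $H_2$. Since $\chi$ is periodic, the new mode equations are the old ones with $\varpi$ replaced by $\chi(hk)^2\varpi$. Applying (ii) to the old scheme gives
$$\sigma\le C\Omega\,|\theta|^{p/4}e^{-cn|\theta|^{p+1}}\le C\Omega\,n^{-p/(4p+4)},$$
and it suffices to take $n$ large. ∎

### 4.3 Discretization in time

Bound (i) also holds for the usual explicit time stepping. Take $p=1$ and $H_1=H_2=I$, and let $\tau$ be the time step. The particles are advanced by the Boris leapfrog in the field $\mathcal IF^n$. We denote by $J^{n+1/2}$ the time average of their current along the straight paths from $X_i^n$ to $X_i^{n+1}$. For $r=1$ and $\varphi=\delta$ this gives the deposition of [18]. The fields are advanced by
$$\begin{aligned}
b^{n+1/2}&=b^n-\tfrac\tau2\operatorname{curl}_h^\top d^n, &\qquad \tilde d&=d^n+\tau\operatorname{curl}_hb^{n+1/2}-\tau\Pi^2J^{n+1/2},\\
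\tilde b&=b^{n+1/2}-\tfrac\tau2\operatorname{curl}_h^\top\tilde d, & F^{n+1}&=(I-\tau\Gamma)(\tilde d,\tilde b).
\end{aligned}$$

**Theorem 3.** *Assume that $\tau\le c_1h$ with $c_1<1/\sqrt3$, and that $0<12\nu\tau\le h$. For every homogeneous plasma, every mode of this scheme proportional to $e^{\lambda n\tau}$ satisfies $\operatorname{Re}\lambda\le C\Omega$, where $C$ depends only on $S$, $\nu$ and $c_1$.*

*Proof.* Suppose that $\sigma>0$ and let $z=e^{\lambda\tau}$. In the linearized particle equations, $D_m$ is replaced by $\tilde D_m=\frac2\tau\sinh(\tau D_m/2)$, which still satisfies $|\tilde D_m|\ge\sigma$. We set $y=\tilde D^{-1}\mathcal BF$.

Averaging Lemma 1 over a step gives
$$\tau\Pi^2J=(z-1)\Pi^2P+\tau\operatorname{curl}_h\Pi^1\bar M,$$
where $\bar M$ is the averaged magnetization. During a step each displacement is a convex combination of its end values. The Cauchy–Schwarz inequality thus gives $\|\Pi^2P\|\le C\beta\|y\|$ and $\|\Pi^1\bar M\|\le C|z|\beta\|y\|$.

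On $\ker\mathcal A$, the field equation says that $F$ and $-(\Pi^2P,0)$ have the same component. The orthogonal complement splits into two planes, on which $\mathcal A$ has the eigenvectors $(1,\pm\mathrm i)$. With $a=\tau|\omega_j|\le2\sqrt3c_1<2$, the source-free step acts on each plane as
$$(1-\tau\Gamma_j)\begin{pmatrix}1-a^2/2&a\\-a(1-a^2/4)&1-a^2/2\end{pmatrix}.$$
Its eigenvectors $\tilde e_j=2^{-1/2}(1,\pm\mathrm i\sqrt{1-a^2/4})=e_j+O(\varepsilon)$ are uniformly independent. Its eigenvalues satisfy
$$|z_j|=1-\tau\Gamma_j,\qquad z_j=e^{\pm\mathrm i\tau|k|}+O(\tau\varepsilon|k|).$$
In particular, $\tilde Z_j=(z-z_j)/\tau$ obeys $|\tilde Z_j|\ge\sigma+\Gamma_j$. The coefficient of $F$ on $\tilde e_j$ is bounded by
$$C\,\frac{|z-1|+\tau|k||z|}{|z-z_j|}\,\beta\|y\|\le C\big(1+|k|/|\tilde Z_j|\big)\beta\|y\| . \tag{15}$$

It remains to show that
$$\|\tilde D^{-1}\mathcal B\tilde e_j\|\le C\beta\min(1,|\tilde Z_j|/|k|). \tag{16}$$
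This is clear if $|\tilde Z_j|\ge c_0|k|$. Otherwise, for $c_0$ small enough, we have $|z|\le2$ and $\varepsilon\le Cc_0$, so that $\tau\Delta\le\pi$. Since $|z-e^{-\mathrm i\tau k\cdot u}|=|z|^{1/2}\tau|\tilde D_0|$, we find
$$\Delta\le\frac\pi{2\tau}\big|e^{\pm\mathrm i\tau|k|}-e^{-\mathrm i\tau k\cdot u}\big|\le C\big(|\tilde Z_j|+|\tilde D_0|\big).$$
Thus $\Delta/|\tilde D_0|\le C|\tilde Z_j|/\sigma$. Together with Lemma 3, (7), (11) and $\varepsilon\le C|\tilde Z_j|/|k|$, this proves (16).

The bounds on $F$ show that $y\ne0$. Combining them with (16) gives $\|y\|\le C\beta^2\|y\|$, hence $\sigma\le C\Omega$. ∎

## 5 Extension to nonuniform plasmas

### 5.1 Nonlinear stability

We return to (3) with finitely many particles, and assume that $r\ge2$ and $|q_i/\mu_i|\le K$. Particle arrays carry the norm $\|\xi\|^2=\sum_i|q_i||\xi_i|^2$. We say that positions have *density at most $K$* if the sum of the $|q_i|$ in each cell is at most $Kh^3$.

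Let $(\bar X,\bar Y,\bar F)$ satisfy (3) on $[0,T]$, up to residuals $\varrho_i$ in the momentum equations and $R$ in the field equation. We assume that $\bar X(t)$ has density at most $K$, and that
$$|\bar Y_i|+|\dot{\bar Y}_i|+\|\mathcal I\bar F\|_{W^{1,\infty}}\le K . \tag{17}$$
For a solution $(X,Y,F)$ of (3) we write $(\xi,\eta,W)=(X-\bar X,Y-\bar Y,F-\bar F)$, and we set
$$\delta=\|\xi(0)\|+\|\eta(0)\|+\|W(0)\|+\int_0^T(\|\varrho\|+\|R\|),\qquad\delta_\infty=\max_i\Big(|\xi_i(0)|+|\eta_i(0)|+\int_0^T|\varrho_i|\Big).$$

**Theorem 4.** *There are $c,C>0$, depending only on the scheme, $K$ and $T$, with the following property. If $h\le c$, $\delta\le ch^{5/2}$ and $\delta_\infty\le ch$, then*
$$\sup_{t\le T}\big(\|\xi\|+\|\eta\|\big)+\Big(\int_0^T\|W\|^2\Big)^{1/2}\le C\delta .$$

**Remark 3.** Nothing is assumed about the number of particles or about the regularity of their velocity distribution. In particular, any number of cold streams may cross in a cell.

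### 5.2 Response of the field to a displacement

**Lemma 4.** *Let the $X_i$ have density at most $K$, and let $|V_i|\le v_*$ with $0<v_*<1$. Let $\mathcal T(k,v)$ be matrices whose $v$-derivatives of order at most two are bounded by $1$ for $|v|\le v_*$. Then the grid field with Fourier coefficients $\sum_iq_ie^{-\mathrm ik\cdot X_i}\mathcal T(k,V_i)\zeta_i$ has norm at most $C\|\zeta\|$.*

*Proof.* We argue by duality. Let $f(x,v)=\sum_ke^{\mathrm ik\cdot x}\mathcal T(k,v)^*g_k$. Sobolev's inequality on each cell and on the ball $|v|\le v_*$ gives
$$\sum_i|q_i||f(X_i,V_i)|^2\le CK\sum_{l,l'\le2}h^{2l}\,\|\nabla_x^l\nabla_v^{l'}f\|_{L^2}^2 .$$
Since $h|k|\le C$, the right side is at most $C\sum_k|g_k|^2$ by Parseval's identity. ∎

We apply this lemma to each alias, absorbing the factor $e^{-2\pi\mathrm im\cdot X_i/h}$ in $\zeta_i$. Since $\sum_mc_m<\infty$ for $r\ge2$, (5) gives the two dual bounds
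$$\Big\|\mathcal I^*\sum_iq_i\zeta_i\delta_{X_i}\Big\|\le C\|\zeta\|,\qquad\big\|\big((\mathcal IF)(X_i)\big)_i\big\|\le C\|F\| . \tag{18}$$
Moreover, the contribution of the aliases to the first field vanishes at $k=0$, and it remains bounded by $C\|\zeta\|$ after division by $\varepsilon$.

**Lemma 5.** *Let the paths $X_i(t)$ have density at most $K$ and Lipschitz velocities with $|V_i|\le v_*<1$. Set $\zeta_i=(\xi_i,\xi_i\times V_i)$ and $(P,M)=\sum_iq_i\zeta_i\delta_{X_i}$. Then the solution of (4) with $G(0)=0$ satisfies, for $t\le T$,*
$$\int_0^t\|G\|^2\le C\|\xi(0)\|^2+C\int_0^t\Big(\|\xi\|^2+\|\dot\xi\|^2+\big\||\dot V|\xi\big\|^2\Big).$$

*Proof.* We split the source in (4) into the term $m=0$ of $-\mathcal A\mathcal I^*(P,M)$ and a remainder.

We have $|\omega_j|\le C\Gamma_j/\varepsilon$ by Lemma 2. By (18) and the observation following it, the remainder therefore has the form $\Gamma g$ with $\|g\|\le C\|\xi\|$. On each eigenvector its response is a time convolution with $\Gamma_je^{(\mathrm i\omega_j-\Gamma_j)t}$, whose $L^1$ norm is at most one. By Young's inequality, this response is bounded in $L^2(0,t)$ by the norm of $g$.

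For the term $m=0$ we use non-resonance. If $\omega_j\ne0$ and $|v|\le v_*$, Lemma 2 gives
$$|\mathrm i\omega_j-\Gamma_j+\mathrm ik\cdot v|\ge c\big(\varepsilon|k|+|\omega_j+k\cdot v|\big)\ge c(1-v_*)|k| .$$
Taking the inverse on the range of $\mathcal A$, we may thus define
$$\mathcal T(k,v)=(\mathcal A-\Gamma+\mathrm ik\cdot v)^{-1}\mathcal A\,\mathcal I_0^*,\qquad\mathcal T(0,v)=0 .$$
These matrices and their $v$-derivatives up to order three are bounded uniformly in $k$ and $h$.

Let $G^\flat$ have the coefficients $(2\pi)^{-3}\sum_iq_ie^{-\mathrm ik\cdot X_i}\mathcal T(k,V_i)\zeta_i$. Then $\|G^\flat\|\le C\|\xi\|$ by Lemma 4. By construction, $(\partial_t-\mathcal A+\Gamma)G^\flat$ equals the required source plus a field with coefficients
$$(2\pi)^{-3}\sum_iq_ie^{-\mathrm ik\cdot X_i}\frac{\rm d}{{\rm d}t}\big[\mathcal T(k,V_i)\zeta_i\big].$$
By Lemma 4 again, this field has norm at most $C(\|\dot\xi\|+\||\dot V|\xi\|)$. Since $e^{t(\mathcal A-\Gamma)}$ is a contraction, Duhamel's formula bounds the responses to it and to the initial value $-G^\flat(0)$. ∎

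### 5.3 Proof of Theorem 4

Consider the largest interval $[0,t_*]\subset[0,T]$ on which $\max_i(|\xi_i|+|\eta_i|)\le h$. On this interval the paths $X^s=\bar X+s\xi$, $0\le s\le1$, have density at most $27K$. Their velocities $V^s$ are convex combinations of $\bar V$ and $V$, so they are bounded by some $v_*(K)<1$.

By (3) and (17) we have $|\dot V_i^s|\le C+C|(\mathcal IW)(X_i)|$. With (18), this gives
$$\big\||\dot V^s|\xi\big\|\le C\|\xi\|+Ch\|W\| .$$
We also have $\|\dot\xi\|\le\|\eta\|$.

By Lemma 1, $J-\bar J=\partial_tP+\operatorname{curl}M$ with $(P,M)=\int_0^1(P^s,M^s)\,{\rm d}s$. Hence $W+\mathcal I^*(P,0)$ is the average over $s$ of the fields estimated in Lemma 5, plus the response to the initial data and to $R$. The latter has norm at most $C\delta$. Writing $g=\|\xi\|+\|\eta\|$, and absorbing the term $Ch^2\int\|W\|^2$, we obtain
$$\int_0^t\|W\|^2\le C\delta^2+C\int_0^tg^2,\qquad t\le t_* . \tag{19}$$

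On the other hand, the particle equations and (17) give
$$|\dot\xi_i|+|\dot\eta_i|\le C\big(|\xi_i|+|\eta_i|+|(\mathcal IW)(X_i)|\big)+|\varrho_i| . \tag{20}$$
Together with (18) and (19), this yields $g(t)^2\le C\delta^2+C\int_0^tg^2$. Gronwall's lemma then proves the stated estimate on $[0,t_*]$.

Finally, $\|\mathcal IW\|_{L^\infty}\le Ch^{-3/2}\|W\|$. Applying Gronwall's lemma to (20) for each particle gives
$$\max_i\big(|\xi_i|+|\eta_i|\big)\le C(\delta_\infty+h^{-3/2}\delta)\le h/2$$
if $c$ is small enough. Hence $t_*=T$. ∎

## 6 Application to cold multi-stream flows

We conclude with the regime in which Theorem 1 shows undamped schemes to be unstable. Consider a smooth solution on $[0,T]$ of Maxwell's equations coupled to finitely many cold streams.

Each stream has a fixed charge-to-mass ratio and a smooth charge density $q(a)$ in a label $a\in\mathbb T^3$. Its trajectories $(\bar X,\bar Y)(t,a)$ are smooth and are driven by the smooth field $\Psi=(E,B)$. We assume that each $\bar X(t,\cdot)$ is a diffeomorphism, but different streams may overlap with arbitrary velocities. The exact current is the sum over the streams of $\int q\bar V\delta_{\bar X}\,{\rm d}a$.

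We place the particles of each stream on a periodic label lattice of step $h'\le h$, with charges $q(a)h'^3$ and exact initial positions and momenta. We take $F(0)=\mathcal I^*\Psi(0)$.

**Theorem 5.** *Assume that $p\ge3$ and that $S\in W^{\ell,\infty}$ for some $\ell\ge4$. There are $c,C>0$, independent of $h$ and $h'$, such that if $h\le c$ and $(h'/h)^\ell\le ch^{5/2}$, the solution of (3) satisfies*
$$\sup_{t\le T}\big(\|X-\bar X\|+\|Y-\bar Y\|\big)+\|\mathcal IF-\Psi\|_{L^2([0,T]\times\mathbb T^3)}\le C\big(h^p+(h'/h)^\ell\big).$$

**Remark 4.** For a $C^\infty$ shape and any $\alpha>0$, the error is $O(h^p)$ with $O(h^{-\alpha})$ particles per cell.

*Proof.* We apply Theorem 4 to the exact trajectories and to $\bar F=\mathcal I^*\Psi$. The density bound holds because $h'\le h$ and the maps $\bar X(t,\cdot)$ are uniformly bi-Lipschitz.

The Fourier coefficients of $\Psi$ decay faster than any power, and $\sum_m|m|c_m<\infty$ since $r\ge p\ge3$. Hence (5) gives
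$$\|\mathcal I\bar F-\Psi\|_{L^\infty}+h\|\mathcal I\bar F-\Psi\|_{W^{1,\infty}}\le Ch^p .$$
This proves (17) and the bound $|\varrho_i|\le Ch^p$.

Let $J_{\rm ex}$ be the exact current and $\bar J$ that of the sampled exact trajectories. The field residual is
$$R=(\mathcal I^*\mathcal A_0-\mathcal A\mathcal I^*)\Psi+\Gamma\mathcal I^*\Psi+\mathcal I^*(\bar J-J_{\rm ex},0).$$
The first two terms are $O(h^p)$ by Lemma 2.

Each entry of the last term is a sum of trapezoidal-rule errors in the label $a$. The integrands are supported in sets of measure $O(h^3)$, and their derivatives of order $\ell$ are $O(h^{-3-\ell})$. By Poisson summation, each error is at most
$$C(h'/h)^\ell\sum_{n\in\mathbb Z^3\setminus0}|n|^{-\ell}\le C(h'/h)^\ell .$$
Thus $\delta\le C(h^p+(h'/h)^\ell)$ and $\delta_\infty\le Ch^p$. Theorem 4 applies because $p>5/2$, and the field estimate follows since $\mathcal I$ is bounded into $L^2$. ∎
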